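\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\b{\mathbf{B}}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tb{\operatorname{tb}}
\def\mtb{\overline{\operatorname{tb}}}
\numberwithin{equation}{section}

\begin{document}
\title{Arc Index Bounds Ropelength From Below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be a link with ropelength $L(\K)$, minimum step number $L_c(\K)$ on the cubic lattice, arc index $\alpha(\K)$ and absolute braid index $\b(\K)$. Diao proved that $\b(\K)<L_c(\K)<14L(\K)$. We prove that $L_c(\K)\ge 2\alpha(\K)\ge 4\b(\K)$ and that $L(\K)>2.7\,\alpha(\K)\ge 5.4\,\b(\K)$. The lattice constants are optimal, and they are attained exactly by the unlinks. The ropelength constants cannot be raised beyond $\pi$ and $2\pi$. It follows that $L(\K)>2.7\,(Cr(\K)+2)$ for every alternating link, so the ropelength conjecture for alternating links holds for any number of components.
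\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The ropelength $L(\K)$ of an un-oriented link $\K$ is the least length of a representative of $\K$ that is the core of an embedded tube of radius one. Its discrete counterpart is the minimum step number $L_c(\K)$, the least length of a representative on the cubic lattice. Lower bounds for these quantities are usually sought in terms of classical invariants. For the crossing number $Cr(\K)$, Buck and Simon \cite{BS} proved $L(\K)\ge 1.105\,Cr(\K)^{3/4}$; see \cite{Klotz} for recent work on the coefficient. Milnor's theorem on total curvature \cite{Milnor} shows that $L(\K)$ is at least $2\pi$ times the bridge number. Diao \cite{Diao2020} replaced the bridge number by the larger {\em absolute braid index} $\b(\K)$, which is the maximum of the braid index over all orientations of $\K$. By counting Seifert circles in a modified lattice projection he obtained
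\begin{equation}\label{old}
\b(\K)<L_c(\K)<14L(\K).
\end{equation}
He later applied \eqref{old} to reverse parallel links and proved $L(\K)>Cr(\K)/56$ for alternating knots \cite{Diao2024}. That argument does not cover alternating links with several components, and the arXiv version of \cite{Diao2024} records the conjectured linear bound for them as open. Larger coefficients are known for special families, for instance $2\pi/3$ for certain pretzel knots \cite{Klotz}.

In this paper the braid index is replaced in turn by the arc index $\alpha(\K)$, which is at least $2\b(\K)$ and can be arbitrarily large when $\b(\K)=2$. We prove that every link satisfies
$$
L_c(\K)\ge 2\alpha(\K)\ge 4\b(\K)\qquad\text{and}\qquad L(\K)>2.7\,\alpha(\K)\ge 5.4\,\b(\K)
$$
(Theorems \ref{T1} and \ref{T2}). The constants on the lattice are the best possible. The ropelength constant is more than $75$ times the one in \eqref{old}. It falls short of the value $2\pi$ given by the unlinks by a factor of less than $1.17$, and we do not close this gap. For alternating links, with any number of components, we obtain $L(\K)>2.7\,(Cr(\K)+2)$ (Theorem \ref{T3}).

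The proofs do not use Seifert circles. We move the points of a link vertically until it becomes Legendrian, and we do the same for its mirror image. A theorem of Dynnikov and Prasolov \cite{DP} converts the two Thurston--Bennequin numbers into a bound on the arc index. Lifting plane curves to Legendrian curves is classical \cite{Arnold}, and it has been used to represent arbitrary link types \cite{CGM}. The new point is a count of the Thurston--Bennequin number lost when the lift has to stay near prescribed heights. For thick links we then average over the direction of projection, as F\'ary \cite{Fary} and Milnor \cite{Milnor} did for the total curvature.

\section{Separated diagrams and their Legendrian lifts}\label{s2}

A {\em grid diagram} of size $n$ is a link diagram made of $n$ horizontal and $n$ vertical segments, no two of them collinear, in which the vertical segment is the overpass at every crossing. The arc index $\alpha(\K)$ is the least size of a grid diagram of $\K$ \cite{Cromwell}. However a grid diagram is oriented, we may assume by symmetry that at most $n/2$ of its vertical segments point downward. Replacing each of these by its complement in the vertical line that contains it produces a braid on at most $n/2$ strings whose closure is the given oriented link. This is Cromwell's inequality
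\begin{equation}\label{braid}
2\b(\K)\le\alpha(\K).
\end{equation}

A link in $\R^3$ is {\em Legendrian} if it is tangent to the planes $\ker(dZ-Y\,dX)$. The Thurston--Bennequin number $\tb(\Lambda)$ of an oriented Legendrian link $\Lambda$ is its linking number with a push-off along a vector field transverse to these planes. Let $\mtb(\K)$ be the maximum of $\tb$ over the Legendrian representatives of an oriented link $\K$, and let $\K^*$ be the mirror image of $\K$. Dynnikov and Prasolov \cite[Corollary 3]{DP} proved that for every link, with any orientation,
\begin{equation}\label{DP}
\alpha(\K)=-\mtb(\K)-\mtb(\K^*).
\end{equation}

From now on ``vertical'' refers to the $z$-axis of $\R^3$, and links are projected to the $xy$-plane.

\begin{definition}\label{separated}{\em
Let $K$ be a link made of finitely many smooth arcs or closed curves without vertical tangents, together with finitely many vertical segments that join the ends of the arcs. We call these segments {\em risers}, and we allow them to have length zero. For $g>0$, we say that $K$ is {\em $g$-separated} if the following hold: (i) once every riser is collapsed to a point, the projection is one-to-one except for finitely many transverse double points (the crossings), none of which is the image of a riser; (ii) at the image of each riser the projection turns through an angle less than $\pi$; (iii) the two points over each crossing differ in height by at least $g$.}
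\end{definition}

\begin{definition}\label{weight}{\em
Let $K$ be $g$-separated. On the smooth parts of $K$, let $\theta$ be the angle that the tangent vector of the projection makes with the $x$-axis. Let $\ell_j$ be the length of the $j$-th riser and let $\beta_j\in[0,\pi)$ be the angle through which the projection turns at its image. The {\em weight} of $K$ is
$$
W_g(K)=\int\max\Big\{\frac{|dz|}{g},\frac{|d\theta|}{\pi}\Big\}+\sum_j\max\Big\{\frac{\ell_j}{g},\frac{\beta_j}{\pi}\Big\},
$$
where the integral is taken over the smooth parts.}
\end{definition}

The weight does not involve the number of crossings. It also charges only the larger of the climbing and the turning at each point, rather than their sum. Both features are needed for the constants in Section \ref{s3}.

\begin{lemma}\label{Lemma1}
If $K$ is a $g$-separated representative of $\K$, then $\alpha(\K)\le W_g(K)$.
\end{lemma}

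\begin{proof}
After rescaling the $z$-axis we may assume that $g=\pi$. We first remove the risers. In a small disk about the image of the $j$-th riser, round off the projection by an embedded arc along which the total variation of $\theta$ is $\beta_j+o(1)$. Let the height change monotonically along this arc by the required amount $\ell_j+o(1)$, at a rate proportional to $|d\theta|$ up to an error of total size $o(1)$. (If $\beta_j=0$, any monotone height function will do.) The link type and the crossings are unchanged, and the weight increases by at most $o(1)$ as the disks shrink. So it is enough to treat a smooth link $K$ without risers. Orient $K$, and let $w$ be the writhe of its diagram.

Consider the smooth map $z+\theta:K\to\R/\pi\Z$. The average number of preimages of a point is $\frac1\pi\int_K|dz+d\theta|$. By Sard's theorem we can choose a regular value, not attained over any crossing, whose number $N$ of preimages satisfies
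\begin{equation}\label{N}
N\le\frac1\pi\int_K|dz+d\theta|.
\end{equation}
After a vertical translation of $K$ this value is $0$. At each point $(x,y,z)$ of $K$, let $h$ be the unique number such that
$$
z-\pi<h\le z\qquad\text{and}\qquad h+\theta\in\pi\Z.
$$
The function $h$ is smooth except at the $N$ preimages, where it jumps by $\pm\pi$. Move each point $(x,y,z)$ to $(x,y,h)$ and fill in the jumps with vertical segments of length $\pi$. Call the result $\Lambda$. If $p$ lies above $q$ at a crossing, then $h(p)>z(p)-\pi\ge z(q)\ge h(q)$. Hence $\Lambda$ is embedded and has the same diagram as $K$, so it represents $\K$.

Let $\lambda=\sin z\,dx+\cos z\,dy$. The orientation preserving change of coordinates
$$
X=z,\qquad Y=x\cos z-y\sin z,\qquad Z=x\sin z+y\cos z
$$
gives $\lambda=dZ-Y\,dX$. The form $\lambda$ vanishes on vertical segments. On the other parts of $\Lambda$ its value on the tangent vector is a multiple of $\sin(h+\theta)=0$. Thus $\Lambda$ is a piecewise smooth Legendrian link. As usual, its corners can be rounded among Legendrian curves by an arbitrarily small change, which affects neither the link type nor the linking number with a given push-off.

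The vector field $R=(\sin z,\cos z,0)$ satisfies $\lambda(R)=1$, so we may use it to compute $\tb(\Lambda)$. Let $\nu$ be the horizontal unit normal of the diagram, taken to be constant along each vertical segment. The push-off of $\Lambda$ along $\nu$ has linking number $w$ with $\Lambda$. Away from the vertical segments we have $R=\pm\nu$. As we go up a vertical segment, $R$ turns through the angle $\pi$, clockwise when seen from above, which is a left-handed half twist. Therefore $\tb(\Lambda)=w-N/2$, and \eqref{N} gives
$$
\mtb(\K)\ge w-\frac1{2\pi}\int_K|dz+d\theta|.
$$
The reflection $z\mapsto-z$ changes the signs of $w$ and $dz$ and preserves $\theta$. The same argument therefore gives
$$
\mtb(\K^*)\ge -w-\frac1{2\pi}\int_K|dz-d\theta|.
$$
Add the two inequalities and use \eqref{DP}. Since $|s+t|+|s-t|=2\max\{|s|,|t|\}$, we obtain $\alpha(\K)\le\frac1\pi\int_K\max\{|dz|,|d\theta|\}=W_\pi(K)$.
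\end{proof}

\section{Arc index bounds the ropelength from below}\label{s3}

We begin with the cubic lattice. Call a polygonal link $P$ {\em layered} if each of its edges is either vertical, or horizontal at an integer height. Consecutive vertical edges are regarded as one edge, so every vertical edge has length at least one. Let $z(P)$ be the total length of the vertical edges. Let $\tau(P)$ be the sum of the exterior angles at the vertices where two horizontal edges meet. We claim that if $P$ represents $\K$, then
\begin{equation}\label{layered}
\alpha(\K)\le z(P)+\tau(P)/\pi.
\end{equation}
To see this, subdivide each horizontal edge at its midpoint. Then move the vertices horizontally by small generic vectors, using the same vector for the two ends of a vertical edge. This preserves the link type and $z(P)$, and it changes $\tau(P)$ arbitrarily little. Regard the vertical edges and the remaining vertices as risers. By genericity, conditions (i) and (ii) of Definition \ref{separated} hold. The two edges at a crossing lie at different integer heights, so the new polygon is $1$-separated. Its horizontal edges have weight zero. A vertical edge of length $\ell\ge1$ has weight $\ell$, and any other vertex has weight equal to its exterior angle divided by $\pi$. Now \eqref{layered} follows from Lemma \ref{Lemma1}.

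Let $K_c$ be a lattice representative of $\K$ with $n=L_c(\K)$ steps, of which $n_x$, $n_y$ and $n_z$ are parallel to the three axes. Let $c_{xy}$ be the number of vertices at which an $x$-step meets a $y$-step, and define $c_{yz}$ and $c_{zx}$ in the same way. The link $K_c$ is layered whichever axis is taken as vertical, so \eqref{layered} gives
\begin{equation}\label{three}
\alpha(\K)\le n_z+\tfrac12c_{xy},\qquad \alpha(\K)\le n_x+\tfrac12c_{yz},\qquad \alpha(\K)\le n_y+\tfrac12c_{zx}.
\end{equation}
The number of corners $c=c_{xy}+c_{yz}+c_{zx}$ is at most $n$. Adding the three inequalities, we find
$$
3\alpha(\K)\le n+\tfrac12c\le\tfrac32n.
$$

Suppose that $2\alpha(\K)=n$. Then every vertex is a corner, and all three inequalities in \eqref{three} are equalities. Let $p_0,p_1,p_2,p_3$ be consecutive vertices, and take as vertical the axis perpendicular to $p_0p_1$ and $p_1p_2$. Slide $p_1$ slightly toward $p_0$. The polygon stays layered, and the exterior angle at $p_1$ decreases. If $p_2p_3$ is vertical, then $p_2$ contributes nothing to $\tau$. If $p_3-p_2=p_1-p_0$, then the exterior angle at $p_2$ also decreases. In either case \eqref{layered} would make the corresponding inequality in \eqref{three} strict. Hence $p_3-p_2=p_0-p_1$ for every choice of four consecutive vertices, and each component of $K_c$ is a unit square. These squares bound disjoint faces of the lattice, so $\K$ is an unlink. Conversely, the unlink with $m$ components has $\b(\K)=m$ and $L_c(\K)=4m$. Together with \eqref{braid}, this proves our first theorem.

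\begin{theorem}\label{T1}
Every link $\K$ satisfies $L_c(\K)\ge2\alpha(\K)\ge4\b(\K)$. Each of the equalities $L_c(\K)=2\alpha(\K)$ and $L_c(\K)=4\b(\K)$ holds if and only if $\K$ is an unlink.
\end{theorem}

For the ropelength we work with the thick link itself, since passing through the lattice would lose a large factor. The {\em thickness} of a link $K$ is the infimum of the radii of the circles through three of its points, and $L(\K)$ is the infimum of the lengths of the representatives of thickness at least one. We use the following facts from \cite[Lemmas 1, 2 and 4]{CKS}.

A link of positive thickness is $C^{1,1}$. Its thickness is the smaller of two numbers: the infimal radius of curvature, and half the infimal length of a chord perpendicular to the link at both ends. Suppose the thickness is at least one. Then the curvature satisfies $\kappa\le1$, and the open normal disks of radius one form an embedded tube. This tube is the open $1$-neighborhood of $K$, and its projection $\Pi$ onto $K$ sends each point to the nearest point of $K$. Moreover, a circle tangent to $K$ at one point and passing through another has radius at least one. In particular,
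\begin{equation}\label{normal}
\text{if $p\ne r$ are points of $K$ and $p-r$ is normal to $K$ at $r$, then $|p-r|\ge2$.}
\end{equation}

A projection of a thick link need not be $2$-separated, because it can have small loops. The next two lemmas show that these loops can be removed without increasing the weight.

\begin{lemma}\label{Lemma2}
Let $K$ have thickness at least one, and let $p,q$ be distinct points of $K$ with $|p-q|<2$. Then $\Pi$ maps the segment $pq$ homeomorphically onto an arc $A_{pq}$ of $K$ with ends $p$ and $q$.
\end{lemma}

\begin{proof}
Every point of the segment is at distance less than one from $p$ or $q$. So $\Pi$ is defined and continuous on the segment, and it fixes $p$ and $q$. It remains to prove that it is injective there. Suppose $\Pi(u)=\Pi(u')=r$ for distinct points $u,u'$ of the segment. Then the line through $p$ and $q$ lies in the normal plane at $r$. We may assume that $|u-p|<1$. Then $|r-p|\le|r-u|+|u-p|<2$, so $r=p$ by \eqref{normal}. Thus $q-p$ is normal to $K$ at $p$, which contradicts \eqref{normal}.
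\end{proof}

Let $K$ be a smooth link with arclength $s$ and unit tangent $T$. For a unit vector $v$, let $\theta_v$ be the tangent angle of the projection of $K$ along $v$.

\begin{lemma}\label{Lemma3}
Let $K$ be a smooth representative of $\K$ of thickness at least one. Then for almost every unit vector $v$,
$$
\alpha(\K)\le\int_K\max\Big\{\frac{|T\cdot v|}{2},\ \frac1\pi\Big|\frac{d\theta_v}{ds}\Big|\Big\}\,ds.
$$
\end{lemma}

\begin{proof}
For almost every $v$ the projection along $v$ is regular: it is an immersion whose only multiple points are finitely many transverse double points. Fix such a $v$ and take it as the vertical direction. Call a crossing {\em short} if the points $p,q$ over it satisfy $|p-q|<2$. Each short crossing has an arc $A_{pq}$ by Lemma \ref{Lemma2}. Among all families of pairwise disjoint arcs of this kind, choose one of maximal total length. Let $K'$ be obtained from $K$ by replacing each chosen arc $A_{pq}$ with the vertical segment $pq$. By Lemma \ref{Lemma2}, $K'$ lies in the tube about $K$ and meets each normal disk exactly once. It is therefore ambient isotopic to $K$.

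We check that $K'$ is $2$-separated, with the new segments as risers. Conditions (i) and (ii) of Definition \ref{separated} follow from the regularity of the projection of $K$. The crossings of $K'$ are those crossings of $K$ for which both points $p,q$ lie outside the chosen arcs. Suppose that one of them were short. Each chosen arc is connected and misses $p$ and $q$, so it is either contained in the interior of $A_{pq}$ or disjoint from $A_{pq}$. Replacing the arcs of the first kind by $A_{pq}$ would increase the total length of the family. This contradiction proves (iii).

Each riser has $\ell_j<2$ and $\beta_j<\pi$, so it contributes less than one to $W_2(K')$. The arc that it replaces projects to a closed curve. The tangent vectors of this curve cannot all lie in an open half-plane, so $\int|d\theta_v|\ge\pi$ along the arc. Hence the arc contributes at least one to the integral in the statement. That integral is therefore at least $W_2(K')$, and Lemma \ref{Lemma1} completes the proof.
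\end{proof}

We now average Lemma \ref{Lemma3} over the unit sphere. At a point of $K$, choose an orthonormal frame $T,E_1,E_2$ with $dT/ds=\kappa E_1$, and write
$$
v=\cos\phi\;T+\sin\phi\,(\sin\psi\;E_1+\cos\psi\;E_2).
$$
The uniform probability measure on the sphere is $\frac1{4\pi}\sin\phi\,d\phi\,d\psi$. We have $T\cdot v=\cos\phi$ and
$$
\Big|\frac{d\theta_v}{ds}\Big|=\frac{|\det(T,dT/ds,v)|}{1-(T\cdot v)^2}=\frac{\kappa|\cos\psi|}{\sin\phi}.
$$
Put $a=\pi/4$. The average of the integrand in Lemma \ref{Lemma3} is then $f(\kappa)/\pi$, where
$$
f(\kappa)=\frac1{4\pi}\int_0^\pi\!\!\int_0^{2\pi}\max\{a|\sin2\phi|,\ \kappa|\cos\psi|\}\,d\psi\,d\phi.
$$
Use again the identity $2\max\{|s|,|t|\}=|s+t|+|s-t|$. Its two terms have the same integral, so
$$
f(\kappa)=\frac1{8\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}|\kappa\cos\psi+a\cos\omega|\,d\psi\,d\omega.
$$
Substitute $\omega=\psi+t$. The integrand becomes $|\mathrm{Re}\,(e^{i\psi}(\kappa+ae^{it}))|$, whose integral in $\psi$ is $4|\kappa+ae^{it}|$. Thus
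\begin{equation}\label{f}
f(\kappa)=\frac1{2\pi}\int_0^{2\pi}\Big|\kappa+\frac\pi4e^{it}\Big|\,dt,
\end{equation}
and for every smooth representative $K$ of thickness at least one we have
\begin{equation}\label{main}
\pi\alpha(\K)\le\int_Kf(\kappa)\,ds.
\end{equation}

Inequality \eqref{main} extends to $C^{1,1}$ links of thickness at least one by smoothing. Let $\gamma$ be the arclength parametrization, and let $\gamma_\epsilon$ be its convolution with a nonnegative mollifier. Then $\gamma_\epsilon\to\gamma$ in $C^1$, $\gamma_\epsilon''\to\gamma''$ in $L^1$, and $|\gamma_\epsilon''|\le1$. So for small $\epsilon$ the link $\gamma_\epsilon$ represents $\K$ and has curvature at most $1+o(1)$. Chords of $\gamma_\epsilon$ that are perpendicular to it at both ends cannot shrink to a point, because of this curvature bound. Any limit of them is therefore a chord of the same kind for $\gamma$, and has length at least $2$. Hence $\gamma_\epsilon$ has thickness at least $1-o(1)$. Rescale it by a factor $1+o(1)$, apply \eqref{main}, and let $\epsilon\to0$. The right side converges because $f$ is Lipschitz.

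By \eqref{f}, the function $f$ is convex and even, so $f(\kappa)\le f(1)$ for $0\le\kappa\le1$. Parseval's identity for $(1+ae^{it})^{1/2}$, together with $a^2<0.617$, gives
$$
f(1)=\sum_{j\ge0}\binom{1/2}{j}^2a^{2j}\le1+\frac{a^2}4+\frac{a^4}{64}+\frac{a^6}{256(1-a^2)}<1.163.
$$
Since $\pi/1.163>2.7$, we arrive at the main theorem.

\begin{theorem}\label{T2}
Every representative $K$ of a link $\K$ with thickness at least one satisfies $\pi\alpha(\K)\le\int_Kf(\kappa)\,ds$, where $f$ is given by \eqref{f}. Consequently
$$
L(\K)\ge\frac{\pi}{f(1)}\,\alpha(\K)>2.7\,\alpha(\K)\ge5.4\,\b(\K).
$$
\end{theorem}

A non-split alternating link has $\alpha(\K)=Cr(\K)+2$. The lower bound, which is all that we need, follows from the work of Morton and Beltrami \cite{MB} and Thistlethwaite \cite{Th}. The upper bound is due to Bae and Park \cite{BP}. An arbitrary alternating link is a split union of non-split alternating links \cite{Menasco}. Its ropelength and minimum step number are at least the sums of those of these sublinks, while its crossing number is at most the sum of theirs. Theorems \ref{T1} and \ref{T2} therefore give the following.

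\begin{theorem}\label{T3}
Every alternating link $\K$, with any number of components, satisfies
$$
L_c(\K)\ge2\,(Cr(\K)+2)\qquad\text{and}\qquad L(\K)>2.7\,(Cr(\K)+2).
$$
\end{theorem}

\begin{example}\label{E1}{\em
For the $(2,2n)$ torus links, the twist knots and the alternating pretzel knots considered in \cite{Diao2020}, inequality \eqref{old} gives lower bounds of about $Cr(\K)/28$. Theorem \ref{T3} replaces all of them by $2.7\,(Cr(\K)+2)$.}
\end{example}

\begin{example}\label{E2}{\em
The $(2,2n+1)$ torus knot, $n\ge1$, has braid index $2$, so no bound in terms of $\b(\K)$ can detect the growth of its ropelength. Theorem \ref{T3} gives $L(\K)>2.7\,(2n+3)$, where \cite{Diao2024} gives $(2n+1)/56$. The best known constructions use about $7.3$ units of length per crossing (see \cite{Klotz}). The asymptotic ropelength per crossing of these knots is thus determined to within a factor of three.}
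\end{example}

\section{Further discussions}\label{s4}

When the arc index is not known, it can be estimated from the Kauffman polynomial $F_\K$. Let $\operatorname{span}F_\K$ be the difference between the highest and lowest powers of the framing variable in $F_\K$. Morton and Beltrami \cite{MB} proved that $\alpha(\K)\ge\operatorname{span}F_\K+2$. This yields a computable form of our bounds.

\begin{theorem}\label{T4}
Every link $\K$ satisfies $L_c(\K)\ge2\,(\operatorname{span}F_\K+2)$ and $L(\K)>2.7\,(\operatorname{span}F_\K+2)$.
\end{theorem}

Similarly, a non-split adequate link of Turaev genus $g_T(\K)$ has $\alpha(\K)=Cr(\K)+2-2g_T(\K)$ \cite{VL}. For such a link we get $L(\K)>2.7\,(Cr(\K)+2-2g_T(\K))$.

Theorem \ref{T1} settles the question of the best constant on the lattice, but Theorem \ref{T2} does not settle it for the ropelength. The unlink with $m$ components has $L(\K)=2\pi m$, $\alpha(\K)=2m$ and $\b(\K)=m$. So the largest constant $C$ for which $L(\K)\ge C\,\b(\K)$ always holds satisfies $5.4<C\le2\pi$. We conjecture that the unlinks are extremal here as well, that is,
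\begin{equation}\label{conj}
L(\K)\ge\pi\alpha(\K)\ge2\pi\b(\K).
\end{equation}

Theorem \ref{T2} gives the conjectured constant for ropes that are not too strongly bent. Formula \eqref{f} shows that $f(\pi/4)=1$. It also shows that $f(0)=\pi/4$, so convexity gives $f(\kappa)\le\pi/4+0.378\,\kappa$ for $0\le\kappa\le1$. Hence a representative of thickness at least one has length at least $\pi\alpha(\K)$ if its curvature is at most $\pi/4$ everywhere, or if its total curvature is at most $0.56$ times its length. Any counterexample to \eqref{conj} must violate both conditions. On the other hand, \eqref{main} is not an equality for the unit circle, since $f(1)>1$. A proof of \eqref{conj} will therefore need a finer treatment of arcs whose curvature is close to one. We leave this as an open problem.

\end{document}
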